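\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bD}{\mathbf D}
\newcommand{\ov}{\overline}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\HT}{\mathrm{HT}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title{Upper triangular crystalline liftings via Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

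\begin{document}

\begin{abstract}
We give a short proof of Gao's theorem on upper triangular crystalline
lifts with Hodge--Tate weights in $[0,p]$. We lift the mod $p$ Wach
module directly, one extension at a time. If the coefficient field may be
enlarged, the method also removes the technical conditions from that
theorem and from its application to the weight part of Serre's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The weight part of Serre's conjecture predicts the weights in which an
automorphic mod $p$ Galois representation occurs. Automorphy lifting
theorems reduce many cases to a local problem: given one crystalline lift,
find a potentially diagonalizable one with the same Hodge--Tate weights.
An upper triangular crystalline lift is the simplest kind of solution.

Throughout, $p>2$ and $K/\Qp$ is unramified of degree $f$. The coefficient
field $E/\Qp$ is finite and contains a copy of $K$; it has integers
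$\cO_E$, uniformizer $\varpi$ and residue field $k_E$. Labelled
Hodge--Tate weights are written $\HT_s$, for $s\in\Z/f\Z$, and the
cyclotomic character $\varepsilon$ has weight $1$. We work in the
following situation.

\smallskip
\noindent\textbf{(CRYS)} The representation $\rho:G_K\to\GL_d(\cO_E)$ is
crystalline with all weights in $[0,p]$. Its reduction $\ov\rho$ is upper
triangular, with graded characters $\ov\chi_d,\dots,\ov\chi_1$, where
$\ov\chi_d$ is the subrepresentation and $\ov\chi_1$ is the quotient.
\smallskip

We call $\rho$ \emph{regular} if each $\HT_s(\rho)$ has $d$ distinct
elements. Following \cite{Gao17}, a \emph{model} is a $d\times f$ matrix
$(t_{i,s})$ whose $s$-th column lists $\HT_s(\rho)$, and such that each
$\ov\chi_i$ lifts to a crystalline character with weights $(t_{i,s})_s$.
We call a pair $i<j$ \emph{exceptional} for the model if
\[
 t_{i,s}=0\text{ and }t_{j,s}=p\text{ for all }s,
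 \qquad\text{and}\qquad \ov\chi_i^{-1}\ov\chi_j=\ov\varepsilon .
\]

\begin{thm}\label{main}
Assume \textnormal{\textbf{(CRYS)}}.
\begin{enumerate}
\item If no model has an exceptional pair, then $\ov\rho$ has an upper
triangular crystalline lift $\rho':G_K\to\GL_d(\cO_E)$ with
$\HT_s(\rho')=\HT_s(\rho)$ for all $s$.
\item If $\rho$ is regular, such a lift always exists after replacing $E$
by a finite extension.
\end{enumerate}
\end{thm}

Gao's main theorem \cite[Thm.~0.1]{Gao17} gives the conclusion of (1) when
$\rho$ is regular with $\min\HT_s(\rho)=0$, Condition (C-1) below holds,
and one of (C-2A), (C-2B) holds.
\begin{itemize}
\item \textbf{(C-1)} There is exactly one model.
\item \textbf{(C-2A)} $\ov\chi_i^{-1}\ov\chi_j\ne1,\ov\varepsilon$
whenever $i<j$.
\item \textbf{(C-2B)} The model has no $i<j$ for which row $i$ is
$(0,\dots,0)$ and row $j$ is $(p,\dots,p)$.
\end{itemize}
(Gao defines models by means of rank one Kisin modules, which is
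equivalent by \cite[\S6]{GLS14}. He imposes (C-2B) on the model read off
from the Kisin module of $\rho$; under (C-1) this is the only model.)
Either set of hypotheses rules out exceptional pairs, so Gao's theorem is
a special case of part (1). Part (2) shows that all three conditions can
be dropped if one allows $\ov\Z_p$-coefficients. They therefore also
disappear from the global application; see Theorem \ref{global}.

\smallskip
\noindent\textbf{Remarks on earlier work.}
The case $d=2$ is due to Gee, Liu and Savitt \cite{GLS14}, and
\cite{Gao17} extends their method. The closest later work is that of
Bartlett \cite{Bar21}, who recasts the method using strongly divisible
Breuil--Kisin modules. He removes (C-1) and regularity when $\ov\rho$ is
cyclotomic-free, that is, when $\ov\chi_i^{-1}\ov\chi_j\ne\ov\varepsilon$
for $i<j$. This case is also covered by Theorem \ref{main}(1). For the
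geometry of crystalline deformation rings in the same range of weights,
see \cite{Bar20,PY26}. We do not know a reference for Theorem
\ref{main}(2) when $d>2$.

The proofs in \cite{Gao17} and \cite{Bar21} add three ingredients to the
general theory of Kisin modules:
\begin{itemize}
\item the structure theorem \cite[Thm.~4.22]{GLS14} for the Frobenius in
weights $[0,p]$;
\item a computation of extension groups of mod $p$ Kisin modules, which is
matched against the dimension of $H^1_f$;
\item a recovery of the $G_K$-action from its restriction to a Kummer
tower.
\end{itemize}
We use none of these. Our only input from integral $p$-adic Hodge theory
is the classification of crystalline lattices by Wach modules
\cite{Ber04}. It holds for arbitrary weights and takes the place of the
general theory of Kisin modules. Every step that involves the bound $p$ is
proved below.

Several ideas are borrowed. The plan of lifting a semilinear object by
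induction on its rank comes from \cite{GLS14,Gao17,Bar21}. Chang and
Diamond \cite{CD11} used Wach modules to study reductions of crystalline
extensions of two characters. The descent to $\mu_{p-1}$-invariants goes
back to Fontaine and Wach \cite{Fon90,Wac97}. Our operator $\nabla$ is a
form of the Sen operator. Its eigenvalues in characteristic $0$ appear in
\cite{Ber04}, and integral Sen operators are used to control reductions in
\cite{GL24,BGK26}; Proposition \ref{diagonal} is an argument of that type.
The map $\partial$ in Section \ref{sec:ext} is a differential of Herr's
complex \cite{Her98}, restricted to lattices; Abhinandan \cite{Abh24}
computes $H^1_f$ by a closely related complex. Finally, varying an
unramified twist is a familiar way around a cyclotomic obstruction;
compare \cite[\S9]{GLS14} and, for arguments in families,
\cite[Ch.~6]{EG23}.

\smallskip
\noindent\textbf{Strategy of the proof.}
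A Wach module determines the whole $G_K$-action, so it is enough to lift
the reduction of the Wach module of $\rho$ together with its flag. The
module carries an operator $\nabla=(\gamma-1)/x$. The eigenvalues of
$\nabla$ show that the rank one pieces of the reduction have the correct
weights. The operator $1-\nabla^{p-1}$ shows that each extension in the
flag is given by a solution of a linear equation $\partial(a,b)=0$ in a
certain lattice. In the absence of exceptional pairs $\partial$ is
surjective modulo $\varpi$, so every solution lifts.

\smallskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:wach} sets up Wach modules. Section \ref{sec:shape}
describes their upper triangular reductions, and Section \ref{sec:ext}
studies $\partial$. The two parts of Theorem \ref{main} are proved in
\S\ref{sec:first} and \S\ref{sec:second}; the latter is not needed for
Gao's theorem. Section \ref{sec:global} gives the application to Serre
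weights.

\smallskip
\noindent\textbf{Notations.}
A bar marks an object over $k_E$, or reduction modulo $\varpi$. An object
is \emph{upper triangular} if it has a filtration with graded pieces of
rank one. We index the factors of
$\cO_K\otimes_{\Zp}\cO_E=\prod_{s\in\Z/f\Z}\cO_E$ so that Frobenius
carries factor $s-1$ to factor $s$, and we write $N_s$ for the $s$-th
component of a module $N$. The multiset $\HT_s$ is taken at the embedding
which defines factor $s-1$. We identify
$\Gamma=\Gal(K(\mu_{p^\infty})/K)$ with $\Zp^\times$ by $\varepsilon$. It
is topologically generated by $\Delta=\mu_{p-1}$ and $\gamma=1+p$.

\section{Wach modules with coefficients}\label{sec:wach}

\subsection{The base ring}
Let $\varphi$ and $\alpha\in\Gamma$ act on $\Zp\ps\pi$ by sending $1+\pi$
to $(1+\pi)^p$ and $(1+\pi)^\alpha$ respectively. Put
\[
 y=\frac1{p-1}\sum_{\alpha\in\Delta}\alpha^{-1}(1+\pi)^\alpha,
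 \qquad x=y^{p-1},\qquad q=\varphi(y)/y .
\]
Then $y\equiv\pi\bmod\pi^2$, and $\alpha\in\Delta$ multiplies $y$ by
$\alpha$. Hence $\Zp\ps\pi=\Zp\ps y$ has ring of $\Delta$-invariants
$\Zp\ps x$. This subring contains $q$, which is a unit multiple of
$\varphi(\pi)/\pi$. From the definitions,
\[
 q\equiv p \bmod x,\qquad q\equiv x\bmod p,\qquad \varphi(x)=q^{p-1}x .
\]

\begin{lemma}\label{ring}
We have $(\gamma-1)\Zp\ps x\subset xq\,\Zp\ps x$. In particular
$\gamma(q)/q\in1+x\Zp\ps x$. Moreover
\[
 x/\gamma(x)\equiv1+x-x^2 \mod (p,x^3).
\]
\end{lemma}

\begin{proof}
Since $\gamma(\pi)-\pi=(1+\pi)\varphi(\pi)$, the image of $\gamma-1$ lies
in $yq\,\Zp\ps y$. Taking $\Delta$-invariants gives the first claim. In
$\Fp\ps\pi/\pi^{2p}$ we have
$\gamma((1+\pi)^\alpha)=(1+\pi)^\alpha(1+\alpha\pi^p)$, and therefore
\[
 \gamma(y)-y=-\pi^p\sum_{j=1}^{p-1}(1+\pi)^j=\pi^p(1-\pi^{p-1})
 =y^p-y^{2p-1}.
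\]
So $w=\gamma(y)/y\in\Zp\ps x$ is congruent to $1+x-x^2$ modulo $(p,x^3)$.
Finally $x/\gamma(x)=w^{1-p}\equiv w$ modulo $(p,x^p)$.
\end{proof}

\subsection{Wach modules and crystalline representations}
Let $S=(\cO_K\otimes_{\Zp}\cO_E)\ps x$ and $\ov S=S/\varpi$. We extend
$\varphi$ and $\gamma$ to these rings $\cO_E$-linearly. On $\cO_K$, the
map $\varphi$ is the Frobenius and $\gamma$ is the identity. Note that
$q=x$ in $\ov S$.

\begin{defn}
A \emph{Wach module} over $S$ or $\ov S$ is a finite free module $N$ with
commuting semilinear maps $\varphi:N\to N[1/q]$ and $\gamma:N\to N$, such
that
\[
 (\gamma-1)N\subset xN\qquad\text{and}\qquad N^*[1/q]=N[1/q].
\]
Here $N^*$ is the submodule spanned by $\varphi(N)$. We say that $N$ is
\emph{effective} if $N^*\subset N$, and has \emph{height at most $p$} if
$q^pN\subset N^*\subset N$.
\end{defn}

The map $\varphi$ takes a basis of $N$ to a basis of $N^*$. So
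$N\mapsto N^*$ is exact and commutes with tensor products, duals and
reduction.

As $\gamma-1$ maps $(p,x)^nN$ into $(p,x)^{n+1}N$, the action of $\gamma$
extends to a continuous action of $\Gamma$ with $\Delta$ acting trivially.
Extending scalars from $\Zp\ps x$ to the $p$-adic completion of
$\Zp\ps\pi[1/\pi]$ gives an \'etale $(\varphi,\Gamma)$-module $\bD(N)$.
Let $T(N)$ be the representation of $G_K$ attached to it by Fontaine's
covariant equivalence \cite{Fon90}. The functor $T$ is again exact and
commutes with tensor products, duals and reduction.

\begin{thm}[{Berger \cite[Prop.~III.4.2, Thm.~III.4.4]{Ber04}}]
\label{berger}
Consider finite free $\cO_K\ps\pi$-modules $\bN$ with commuting continuous
semilinear actions of $\varphi$ and $\Gamma$, such that $\Gamma$ acts
trivially on $\bN/\pi\bN$ and the span of $\varphi(\bN)$ contains
$q^h\bN$ for some $h$. Fontaine's functor is an equivalence from these
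modules to $G_K$-stable $\Zp$-lattices in crystalline representations $V$
with weights $\le0$. If
\[
 \Fil^r\bN[1/p]=\{n\in\bN[1/p]:\varphi(n)\in q^r\bN[1/p]\},
\]
then $\bN[1/p]/\pi$ is functorially isomorphic to $D_{\mathrm{cris}}(V)$
as a filtered $\varphi$-module.
\end{thm}

In our notation this reads as follows.

\begin{corollary}\label{dictionary}
The representations $T(N)^\vee$, for $N$ an effective Wach module over
$S$, are exactly the $\cO_E$-lattices in crystalline representations with
weights $\ge0$. If $\HT_s(T(N)^\vee)=\{r_1,\dots,r_d\}$, then the
inclusion $N_s^*[1/p]\subset N_s[1/p]$ has elementary divisors
$q^{r_1},\dots,q^{r_d}$ over the principal ideal domain
$\cO_E\ps x[1/p]$.
\end{corollary}

\begin{proof}
By functoriality, an $\cO_E$-action on the lattice corresponds to one on
$\bN$. Each $\bN_s$ is free over $\cO_E\ps\pi$ because $\bN_s/\pi$ is
torsion-free, and $\varphi$ forces the ranks to agree. Averaging a basis
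over $\Delta$ does not change it modulo $\pi$, so $\bN$ has a
$\Delta$-invariant basis. Hence $\bN\mapsto\bN^\Delta$ and
$N\mapsto N\otimes_{\Zp\ps x}\Zp\ps\pi$ are inverse to each other. This
gives the first claim.

The $r_i$ are the jumps of the filtration on $\bN_{s-1}[1/p]/\pi$. Choose
elements $n_i\in\Fil^{r_i}$ lifting a basis of this space. Let $C$ be
their matrix, and let $P$ be the matrix of $\varphi:N_{s-1}\to N_s$. Then
$P\varphi(C)=C'\diag(q^{r_i})$ for some $C'$ over $\cO_E\ps\pi[1/p]$, and
$\varphi(C)\equiv C(0)$ is invertible modulo $q$. As $q$ is prime in
$\cO_E\ps x$, the element $\det P$ is a unit times a power of $q$. The
exponent is $\sum r_i$, by Theorem \ref{berger} for $\bigwedge^dN$. So
$C'$ is invertible modulo $q$ too, and $P$ has the same elementary
divisors as $\diag(q^{r_i})$.
\end{proof}

\subsection{Rank one Wach modules}
If $L$ has rank one, then $L_s^*=q^{t_s}L_s$ for some integers $t_s$,
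which we call the \emph{weights} of $L$.

\begin{lemma}\label{rankone}
Every rank one Wach module over $\ov S$ lifts to one over $S$ with the
same weights.
\end{lemma}

\begin{proof}
Choose a basis, and lift the matrix of $\varphi$ to $P=u\cdot(q^{t_s})_s$
with $u\in S^\times$. By Lemma \ref{ring}, $g=P/\gamma(P)$ lies in $1+xS$.
An element $G\in1+xS$ defines an action of $\gamma$ commuting with
$\varphi$ exactly when $G=g\varphi(G)$. The unique solution is
$G=\prod_{n\ge0}\varphi^n(g)$. The same uniqueness holds over $\ov S$, so
$G$ lifts the given action.
\end{proof}

\section{Shapes of upper triangular Wach modules with
\texorpdfstring{$k_E$}{kE}-coefficients}\label{sec:shape}

On any Wach module $N$, put $\nabla=x^{-1}(\gamma-1)$. This operator is
$\cO_E$-linear and respects the components $N_s$.

\begin{lemma}\label{nabla}
For every $r\in\Z$, the operator $\nabla$ preserves $q^rN$ and $q^rN^*$.
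It acts on $q^{-r}N^*/q^{1-r}N^*$ by a scalar $c_r\in\Zp$ with
$c_r\equiv r\bmod p$. If $N$ is a Wach module over $\ov S$, then
\begin{equation}\label{projector}
 (1-\nabla^{p-1})(x^{1-p}N^*)\subset N^*,\qquad
 (1-\nabla^{p-1})(xN^*)\subset x^pN^*.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\gamma-1)\varphi(N)\subset\varphi(xN)\subset xq^{p-1}N^*$ and
$(\gamma-1)S\subset xqS$. Hence $\nabla N^*\subset qN^*$. Now use
\[
 \nabla(q^{-r}m)=\frac{(q/\gamma(q))^r-1}{x}\,q^{-r}m
 +\gamma(q)^{-r}\nabla(m).
\]
This gives the first two claims, with $c_r$ the image of the fraction in
$\Zp\ps x/q=\Zp$; the congruence follows from Lemma \ref{ring}. Over
$\ov S$, the $p-1$ scalars on the graded pieces of $x^{1-p}N^*/N^*$ run
through $\Fp^\times$, and so do those of $xN^*/x^pN^*$. Since
$\nabla^{p-1}-1=\prod_{r\in\Fp^\times}(\nabla-r)$, we obtain
\eqref{projector}.
\end{proof}

We first determine the diagonal of the reduction.

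\begin{prop}\label{diagonal}
Assume \textnormal{\textbf{(CRYS)}}, and write $\rho=T(N)^\vee$ with $N$
effective. Then $\ov N$ has a filtration
$0=\ov N^{(0)}\subset\dots\subset\ov N^{(d)}=\ov N$ by Wach modules of
height at most $p$, whose graded pieces $\ov L_i$ are rank one Wach
modules with $T(\ov L_i)=\ov\chi_i^{-1}$. The weights $(t_{i,s})$ of the
$\ov L_i$ form a model.
\end{prop}

\begin{proof}
Let $P$ be a matrix of $\varphi$ on $N$. By Corollary \ref{dictionary},
$q^pP^{-1}$ has entries in $S[1/p]\cap S[1/q]=S$. So $N$ and $\ov N$ have
height at most $p$.

The flag of $\ov\rho^\vee$ gives a flag of $\bD(\ov N)$, which descends to
$\bD(\ov N)^\Delta=\ov N[1/x]$ by Galois descent. Intersecting with
$\ov N$ gives saturated submodules $\ov N^{(i)}$ stable under $\varphi$
and $\gamma$. In a compatible basis, the matrices $\ov P$ and
$x^p\ov P^{-1}$ are upper triangular and integral. So the $\ov N^{(i)}$
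and the $\ov L_i$ are Wach modules of height at most $p$. In particular
$0\le t_{i,s}\le p$. By Lemma \ref{rankone} and Corollary
\ref{dictionary}, $\ov\chi_i$ has a crystalline lift with weights
$(t_{i,s})_s$.

It remains to compare $\{t_{i,s}\}_i$ with
$\HT_s(\rho)=\{r_1,\dots,r_d\}$. Choose a basis $(e_i)$ of $N_s[1/p]$
such that $(q^{r_i}e_i)$ is a basis of $N_s^*[1/p]$. By Lemma \ref{nabla},
\[
 (\nabla-c_{r_i})e_i\in N_s[1/p]\cap q^{1-r_i}N_s^*[1/p].
\]
The image of this intersection in $N_s[1/p]/q$ is spanned by the $e_j$
with $r_j<r_i$. So $\nabla$ has characteristic polynomial
$\prod_i(Z-c_{r_i})$ on the free $\cO_E$-module $N_s/qN_s$. The reduction
of this module is filtered by the lines $\ov L_{i,s}/x\ov L_{i,s}$, on
which $\nabla$ acts by $t_{i,s}$, again by Lemma \ref{nabla}. Thus the
multisets $\{r_i\}_i$ and $\{t_{i,s}\}_i$ agree modulo $p$. They also have
the same sum, namely the $x$-adic valuation of the $s$-th component of
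$\det\ov P$. Since both lie in $[0,p]$, they are equal.
\end{proof}

The next statement is all that we need about the entries above the
diagonal.

\begin{prop}\label{shape}
Let $\ov N\to\ov L$ be a surjection of Wach modules over $\ov S$ of height
at most $p$, with $\ov L$ of rank one. Put $\ov Q=\ov N\otimes\ov L^{-1}$.
Then $1$ has a preimage under $\ov Q\to\ov S$ that lies in
$\ov Q\cap\ov Q^*$.
\end{prop}

\begin{proof}
We treat each component separately. If $\ov L$ has weights $(t_s)$, then
\[
 x^{p-t_s}\ov Q_s\subset\ov Q_s^*\subset x^{-t_s}\ov Q_s .
\]
If $t_s=0$, any preimage of $1$ in $\ov Q_s^*$ will do. If $t_s>0$, then
$\ov Q_s\subset x^{1-p}\ov Q_s^*$. Take any preimage $e\in\ov Q_s$. Since
$\nabla(1)=0$, the element $(1-\nabla^{p-1})e\in\ov Q_s$ is another
preimage, and it lies in $\ov Q_s^*$ by \eqref{projector}.
\end{proof}

\section{Extensions of Wach modules}\label{sec:ext}

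For a Wach module $M$ over $S$, put
\[
 X=M^*\oplus xM,\qquad Y=xqM^*+xM,\qquad
 \partial(a,b)=(\gamma-1)a-(\varphi-1)b .
\]
Then $\partial$ maps $X$ to $Y$, because $\nabla M^*\subset qM^*$ and
$\varphi(xM)\subset xq^{p-1}M^*$. We call the elements of $\ker\partial$
\emph{cocycles}. For $(a,b)\in X$, the formulas
\begin{equation}\label{extension}
 Q=M\oplus Se,\qquad \varphi(e)=e+a,\qquad\gamma(e)=e+b
\end{equation}
define commuting operators exactly when $(a,b)$ is a cocycle. In that case
$Q$ is a Wach module, it is an extension of $S$ by $M$, and
$Q^*=M^*\oplus Se$. For a Wach module $\ov M$ over $\ov S$ we define
$\partial:\ov X\to\ov Y$ in the same way.

\begin{prop}\label{cokernel}
Let $\ov M$ be an upper triangular Wach module over $\ov S$ with
$x^p\ov M^*\subset\ov M$. Let $\nu$ be the number of its graded pieces $R$
such that $R^*=x^{-p}R$ and $T(R)=\ov\varepsilon$. Then
$\ov Y=\partial\ov X+x\ov M$, and $\dim_{k_E}\coker\partial\le\nu$.
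\end{prop}

\begin{proof}
For $m\in x\ov M^*$ we have
\[
 xm=\partial(\nabla^{p-2}m,0)+x(1-\nabla^{p-1})m .
\]
By \eqref{projector} the last term lies in
$x^{p+1}\ov M^*\subset x\ov M$. This proves the first claim.

For $b\in x\ov M$ we have $x^{-1}\varphi(b)\in\ov M^*$, so we may define
$\Psi(b)$ by
\begin{equation}\label{psi}
 \partial(x^{-1}\varphi(b),b)=b-\Psi(b).
\end{equation}
Explicitly,
\[
 \Psi(b)=\Bigl(1+\frac1x-\frac1{\gamma(x)}\Bigr)\varphi(b)
 -\frac{\varphi((\gamma-1)b)}{\gamma(x)} .
\]
By Lemma \ref{ring}, the coefficient in parentheses is $x$ modulo $x^2$.
If $b\in x^n\ov M$ with $n\ge1$, then $\varphi(b)\in x^{p(n-1)}\ov M$ and
$\varphi((\gamma-1)b)\in x^{pn}\ov M$. As $p\ge3$, it follows that:
\begin{itemize}
\item $\Psi$ and $x\varphi$ preserve $x\ov M$ and agree on
$x\ov M/x^2\ov M$;
\item for $n\ge2$, both map $x^n\ov M$ into $x^{n+1}\ov M$.
\end{itemize}
In particular $1-\Psi$ is bijective on $x^2\ov M$. By the first claim and
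\eqref{psi}, $\coker\partial$ is therefore a quotient of the cokernel of
$1-x\varphi$ on the finite dimensional space $x\ov M/x^2\ov M$. Filtering
this space gives
\[
 \dim\coker\partial\le\sum_R\dim\,(xR/x^2R)^{x\varphi=1},
\]
where $R$ runs over the graded pieces of $\ov M$.

The space $xR/x^2R$ is a sum of lines indexed by $s$. The operator
$x\varphi$ maps line $s-1$ to line $s$, and this map is zero unless
$R_s^*=x^{-p}R_s$. So the fixed space has dimension at most one. Suppose
it is nonzero. Then $R^*=x^{-p}R$, and since $1-x\varphi$ is bijective on
$x^2R$, a nonzero fixed vector lifts to a generator $b$ of $xR$ with
$x\varphi(b)=b$. As $\varphi(y)=xy$ modulo $p$, the element $yb$ is a
$\varphi$-fixed basis of $\bD(R)$. Thus $T(R)$ is the line $k_E\cdot yb$,
with $G_K$ acting through $\Gamma$. On this line $\Delta$ acts by
$\ov\varepsilon$, and the pro-$p$ group $1+p\Zp$ acts trivially. Hence
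$T(R)=\ov\varepsilon$.
\end{proof}

A basis $(e_i)$ of a Wach module $M$ over $S$ is \emph{adapted}, with
exponents $(m_{i,s})$, if $(q^{m_{i,s}}e_{i,s})_i$ is a basis of $M_s^*$
for each $s$. In that case $Y_s$ has the basis
$(xq^{\min(0,m_{i,s}+1)}e_{i,s})_i$, and likewise for $\ov Y_s$. So $X$
and $Y$ are finite free over $S$, and $\partial:X\to Y$ reduces modulo
$\varpi$ to $\partial:\ov X\to\ov Y$. We will lift cocycles by the
following standard fact.

\begin{lemma}\label{approx}
Let $\xi$ be an element of a commutative ring, and let $\delta:A\to B$ be
a linear map of $\xi$-adically complete modules, where $B$ has no
$\xi$-torsion. If $\delta$ is surjective modulo $\xi$, then $\delta$ is
surjective and every element of $\ker(\delta\bmod\xi)$ lifts to
$\ker\delta$.
\end{lemma}

\begin{proof}
Surjectivity follows by successive approximation. If $\delta(a)=\xi b$,
write $b=\delta(a')$; then $a-\xi a'\in\ker\delta$.
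\end{proof}

\section{Main local results: the two lifting theorems}

\subsection{First lifting theorem}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\ov N^{(j)}$, $\ov L_j$ and the model $(t_{i,s})$ be as in
Proposition \ref{diagonal}. We prove the following by induction on $j$.
\begin{quote}
$(*_j)$ The module $\ov N^{(j)}$, with its flag, lifts to an upper
triangular Wach module $N^{(j)}$ over $S$ which has an adapted basis with
exponents $(t_{i,s})_{i\le j}$.
\end{quote}
This suffices. Indeed, $\rho'=T(N^{(d)})^\vee$ is then upper triangular
and reduces to $T(\ov N)^\vee=\ov\rho$. By Corollary \ref{dictionary} it
is crystalline, with $\HT_s(\rho')=\{t_{i,s}\}_i=\HT_s(\rho)$.

Lemma \ref{rankone} gives $(*_1)$. Assume $(*_{j-1})$, lift $\ov L_j$ to
$L$ by the same lemma, and put
\[
 M=N^{(j-1)}\otimes L^{-1},\qquad \ov Q=\ov N^{(j)}\otimes\ov L_j^{-1}.
\]
Then $\ov Q$ is an extension of $\ov S$ by $\ov M$. By Proposition
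\ref{shape}, the element $1$ has a preimage $\ov e\in\ov Q\cap\ov Q^*$.
The elements $(\varphi-1)\ov e\in\ov Q^*$ and $(\gamma-1)\ov e\in x\ov Q$
both map to $0$ in $\ov S$. Hence
\[
 \ov c=\bigl((\varphi-1)\ov e,\ (\gamma-1)\ov e\bigr)
\]
lies in $\ov X$. It is a cocycle, and it defines $\ov Q$.

The module $M$ has an adapted basis with exponents $t_{i,s}-t_{j,s}\ge-p$.
The graded pieces $\ov L_i\otimes\ov L_j^{-1}$ of $\ov M$ have these
weights, and their characters are $\ov\chi_i^{-1}\ov\chi_j$. So the
integer $\nu$ of Proposition \ref{cokernel} is the number of $i<j$ for
which $(i,j)$ is exceptional. By hypothesis $\nu=0$, so $\partial$ is
surjective modulo $\varpi$. By Lemma \ref{approx}, $\ov c$ lifts to a
cocycle in $X$. The resulting extension $Q$ of \eqref{extension} lifts
$\ov Q$. Since $Q^*=M^*\oplus Se$, the module $N^{(j)}=Q\otimes L$
satisfies $(*_j)$.
\end{proof}

\subsection{Second lifting theorem}\label{sec:second}

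\begin{proof}[Proof of Theorem \ref{main}(2)]
We run the same induction, allowing $E$ to grow. By regularity at most one
row of the model is zero, so $\nu\le1$ at each step. We are free to divide
the Frobenius of $L$ by $1+z_0$, for any $z_0$ in the maximal ideal of a
finite extension $\cO_{E'}$. This multiplies the Frobenius of $M$ by
$1+z_0$ and changes neither $M^*$ nor $\ov M$. It is enough to find $z_0$
such that $\ov c$ lifts to a cocycle for the new Frobenius.

By Proposition \ref{cokernel} there is $\eta\in xM$ with
$\ov Y=\partial\ov X+k_E\ov\eta$. Let $z$ be a variable, and consider the
$\cO_E\ps z$-linear map
\begin{gather*}
 \delta:X\ps z\oplus\cO_E\ps z\longrightarrow Y\ps z,\\
 \delta((a,b),h)=(\gamma-1)a-((1+z)\varphi-1)b-h\eta .
\end{gather*}
It is surjective modulo $(\varpi,z)$. Apply Lemma \ref{approx} to
$\ov\delta=\delta\bmod\varpi$, with $\xi=z$. We find that $\ov\delta$ is
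surjective, and that some $(c_1,h_1)\in\ker\ov\delta$ specializes to
$(\ov c,0)$ at $z=0$.

We may assume $h_1\ne0$. To see this, put
\[
 h_2=\det\nolimits_{k_E}\bigl(1-(1+z)\Psi\bigm|x\ov M/x^2\ov M\bigr)
 \in k_E[z].
\]
This polynomial is nonzero, since $h_2(-1)=1$. The operator $1-(1+z)\Psi$
is bijective on $x^2\ov M\ps z$, because it is so modulo $z$. By Cramer's
rule there is therefore $b\in x\ov M\ps z$ with
$h_2\ov\eta=b-(1+z)\Psi(b)$. Put $c_2=((1+z)x^{-1}\varphi(b),b)$. Then
$(c_2,h_2)\in\ker\ov\delta$ by \eqref{psi}. If $h_1=0$, we add
$z(c_2,h_2)$ to $(c_1,h_1)$.

Now Lemma \ref{approx}, with $\xi=\varpi$, lifts $(c_1,h_1)$ to
$(c,h)\in\ker\delta$. Modulo $\varpi$, the series $h$ is nonzero and has
no constant term. By Weierstrass preparation it has a root $z_0$ in the
maximal ideal of some finite extension $\cO_{E'}$. Then
$c(z_0)\in X\otimes_{\cO_E}\cO_{E'}$ lifts $\ov c$ and is a cocycle for
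$(1+z_0)\varphi$.
\end{proof}

\section{Application to Serre weights}\label{sec:global}

We use the terminology of \cite{BLGG18} and its standing hypotheses. Thus
$F$ is an imaginary CM field, $F/F^+$ is unramified at all finite places
and split at those above $p$, and $d[F^+:\mathbb Q]/2$ is even if $d$ is
even. A Serre weight $a=(a_{w,\kappa,i})$ has an associated irreducible
representation $F_a$, contained in a tensor product $P_a$ of dual Weyl
modules. The weight lies in $W^{\mathrm{cris}}(\ov r)$ if
$\ov r|_{G_{F_w}}$ has a crystalline lift of Hodge type $a_w$ for every
$w\mid p$. It lies in $W^{\mathrm{diag}}(\ov r)$ if these lifts can be
chosen potentially diagonalizable.

\begin{thm}\label{global}
Let $p>2$ be unramified in $F$, and let
$\ov r:G_F\to\GL_d(\ov{\mathbb F}_p)$ be irreducible with split
ramification. Assume that:
\begin{enumerate}
\item $\ov r\simeq\ov r_{p,\iota}(\Pi)$ for a RACSDC automorphic
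representation $\Pi$ of $\GL_d(\mathbb A_F)$ of level prime to $p$, whose
weight $\mu$ satisfies $\mu_{\tau,1}-\mu_{\tau,d}\le p-d$ for all $\tau$;
\item $\ov r(G_{F(\zeta_p)})$ is adequate;
\item $\ov r|_{G_{F_w}}$ is upper triangular for all $w\mid p$.
\end{enumerate}
Then $\ov r$ is automorphic of every Serre weight
$a\in W^{\mathrm{cris}}(\ov r)$ that satisfies
$a_{w,\kappa,1}-a_{w,\kappa,d}\le p-d+1$ for all $w$ and $\kappa$.
\end{thm}

\begin{proof}
At each embedding, a crystalline lift of Hodge type $a_w$ has distinct
weights lying in an interval of length $p$. After a twist by a crystalline
character, Theorem \ref{main}(2) applies and gives an upper triangular
crystalline lift of the same type. Such lifts are potentially
diagonalizable \cite[Lem.~1.4.3]{BLGGT14}, so
$a\in W^{\mathrm{diag}}(\ov r)$. Under (1) and (2),
\cite[Cor.~4.1.10]{BLGG18} states that for any
$a\in W^{\mathrm{diag}}(\ov r)$, the representation $\ov r$ is automorphic
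of some weight $b$ with $F_b$ a Jordan--H\"older factor of $P_a$. Our
bound puts each $a_{w,\kappa}$ in the closure of the lowest alcove, where
dual Weyl modules are irreducible \cite[II.5.6]{Jan03}. Hence
$F_b\simeq P_a=F_a$.
\end{proof}

\end{document}
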